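\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the $C^{0,1}$ stability theorem\\
for weak Dirichlet processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bandini and Russo proved that a $C^{0,1}$ function of a c\`adl\`ag weak
Dirichlet process with weakly finite quadratic variation is again weak
Dirichlet, and they identified its continuous martingale component. We give a
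short proof of this theorem, in which the space derivative of the function is
transferred to the test martingale. The proof needs no information on the
jumps and no convergence theorem for Stieltjes integrals. The same transfer
removes a continuity assumption from their criterion for the solution of a
martingale problem to be weak Dirichlet.
\end{abstract}

{\bf Key words:} Weak Dirichlet processes; calculus via regularization;
chain rule; jump processes; martingale problem.

{\small\textbf{MSC 2020:} 60H05; 60G48; 60G44}

\section{Introduction}

This note concerns the behaviour of {\it weak Dirichlet processes} under
functions $v(t,x)$ of class $C^{0,1}$. Such a process is obtained by adding to
a local martingale a process whose covariation with each continuous local
martingale vanishes. A $C^{0,1}$ function of a semimartingale need not be a
semimartingale, and the weak Dirichlet decomposition then takes over the role
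of It\^o's formula.

The notion goes back to Errami and Russo \cite{ER}. Gozzi and Russo \cite{GR}
proved $C^{0,1}$ stability for continuous processes with finite quadratic
variation. Processes with jumps were treated by Coquet, Jakubowski, M\'emin and
S\l omi\'nski \cite{CJMS}, for time-independent functions and with covariations
defined along partitions, and by Bandini and Russo \cite{BR17}, under finite
quadratic variation. Path-dependent functionals of jump processes are
considered in \cite{BV}. In Theorem 3.36 of \cite{BR24}, Bandini and Russo
assume only that the approximate quadratic variations of $X$ are tight. They
show that if $X$ is weak Dirichlet then so is $Y=v(\cdot,X)$, with continuous
martingale component
\[
Y^c=Y_0+\int_0^\cdot\partial_xv(s,X_s)\,dX^c_s.
\]
This is the theorem that we prove again, under the same assumptions.
Statements of \cite{BR24} are numbered as in the arXiv version of May 2022.

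The proof in \cite{BR24} computes the covariation $[Y,N]$, for a continuous
local martingale $N$, as the Stieltjes integral of $\partial_xv(\cdot,X)$
against $[X,N]$. Two difficulties arise. First, one has to pass to the limit in
Stieltjes integrals whose integrators have only tight total variations. This is
done in Lemma A.2 and Proposition A.3 there, by subsequences, step functions
and the Banach--Steinhaus theorem. Second, the Taylor remainder is estimated by
showing that the jumps are square summable (Proposition 3.34), removing
neighborhoods of the large jumps, and applying an oscillation lemma of
\cite{BR17} on what is left. Large jumps are also isolated in the proofs of
\cite{CJMS,BR17}.

The contributions of this note are the following.
\begin{enumerate}
\item In Proposition \ref{P:transfer} we prove the identity
\begin{equation}\label{E:intro}
[v(\cdot,X),N]=\Big[X,\int_0^\cdot\partial_xv(s,X_{s-})\,dN_s\Big],
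\end{equation}
for which $X$ need not be weak Dirichlet. The stability theorem (Theorem
\ref{T:main}) follows in one line, because the integral on the right is itself
an admissible test martingale. Both difficulties above disappear. The limit in
Stieltjes integrals is replaced by It\^o's isometry. The jumps are never
located, since the part of the Taylor remainder that they produce is absorbed
by the modulus of continuity of $N$.
\item For completeness, Corollary \ref{C:chain} derives the chain rule of
\cite{BR24} in terms of the jump measure.
\item Reading \eqref{E:intro} from right to left, we show in Theorem
\ref{T:dense} that $X$ is weak Dirichlet as soon as $v(\cdot,X)$ is so for a
dense set of functions $v$. Theorem 4.3 of \cite{BR24} requires in addition
that $v\mapsto v(\cdot,X)^c$ be continuous.
\end{enumerate}

The individual estimates are of a familiar kind. The separation of the time and
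space increments of $v$ comes from \cite{GR}. Discrete versions of the
martingale estimates in Steps a) and c) below occur in \cite{CJMS}, where the
second is applied to the martingale part of $X$. The bound on the modulus of
continuity in Step b) is the usual device from the proof of Korovkin's theorem.
Testing against It\^o integrals is also related to the observation of Coviello
and Russo \cite{CR} that, in a Brownian filtration, orthogonality can be checked
on the Brownian motion alone. The simplification lies in organizing the whole
proof around \eqref{E:intro}.

\section{Preliminaries and notations}\label{S:prelim}

We fix $T>0$ and a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\P)$
satisfying the usual conditions. Unless otherwise stated, processes are real,
adapted, c\`adl\`ag and indexed by $[0,T]$. Processes and functions are taken
to be constant in time after $T$. We write $\|Z\|=\sup_{t\le T}|Z_t|$, and
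u.c.p.\ convergence is convergence in probability for this norm. The space
$C^{0,1}$ consists of the functions $v:[0,T]\times\R\to\R$ such that $v$ and
$\partial_xv$ are continuous, with locally uniform convergence of both.

The {\it covariation} $[Z,Z']$ is the u.c.p.\ limit as $\eps\downarrow0$, when
it exists, of
\[
[Z,Z']^{ucp}_\eps(t)=\frac1\eps\int_0^t
(Z_{(s+\eps)\wedge t}-Z_s)(Z'_{(s+\eps)\wedge t}-Z'_s)\,ds.
\]
We set $\delta_sZ=Z_{s+\eps}-Z_s$, leaving $\eps$ implicit, and
\[
C_\eps(Z,Z')(t)=\frac1\eps\int_0^t\delta_sZ\,\delta_sZ'\,ds,\qquad
Q_\eps(Z)=C_\eps(Z,Z)(T)=[Z,Z]^{ucp}_\eps(T).
\]
If $N$ is continuous, then $m_\eps(N):=\sup_{|t-s|\le\eps}|N_t-N_s|\to0$ a.s.
The integrands of the two approximations agree for $s\le t-\eps$, so
\[
\|[Z,N]^{ucp}_\eps-C_\eps(Z,N)\|\le4\|Z\|\,m_\eps(N).
\]
We may therefore compute $[Z,N]$ as the u.c.p.\ limit of $C_\eps(Z,N)$.

\begin{definition}
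\begin{itemize}
\item[(i)] $X$ has \emph{weakly finite quadratic variation} if the family
$(Q_\eps(X))_{0<\eps\le\eps_0}$ is tight for some $\eps_0>0$.
\item[(ii)] $A$ is \emph{martingale orthogonal} if $[A,N]=0$ for every
continuous local martingale $N$ (equivalently, by stopping, for every
continuous martingale).
\item[(iii)] $X$ is \emph{weak Dirichlet} if it is the sum of a local
martingale and a martingale orthogonal process null at zero.
\end{itemize}
\end{definition}

The only result that we take from calculus via regularization is its
consistency with the classical theory (\cite{RV}, Proposition 1.1): for two
semimartingales, the covariation exists and equals the usual bracket. In
particular, purely discontinuous local martingales and processes of finite
variation are martingale orthogonal, and $[L,N]=\langle L,N\rangle$ for
continuous local martingales $L,N$.

Moving the purely discontinuous part of the local martingale into the
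orthogonal term, we see that $X$ is weak Dirichlet if and only if there is a
continuous local martingale $X^c$ such that
\begin{equation}\label{E:char}
X^c_0=X_0,\qquad [X,N]=\langle X^c,N\rangle\quad
\text{for every continuous local martingale }N.
\end{equation}
Taking for $N$ the difference of two candidates shows that $X^c$ is unique. It
is the {\it continuous martingale component} of Proposition 3.2 in \cite{BR24}.

\section{Weak Dirichlet processes under $C^{0,1}$ transformations}

\subsection{A transfer identity and the stability theorem}

\begin{theorem}[\cite{BR24}, Theorem 3.36]\label{T:main}
Let $X$ be a weak Dirichlet process with weakly finite quadratic variation, and
let $v\in C^{0,1}$. Then $Y=v(\cdot,X)$ is weak Dirichlet, and
\begin{equation}\label{E:Yc}
Y^c=Y_0+\int_0^\cdot\partial_xv(s,X_s)\,dX^c_s.
\end{equation}
\end{theorem}

In \eqref{E:Yc} one can write $X_{s-}$ for $X_s$, since $X^c$ is continuous and
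the paths of $X$ have countably many jumps. The theorem rests on the following
result.

\begin{proposition}\label{P:transfer}
Let $X$ have weakly finite quadratic variation, let $v\in C^{0,1}$, and let $N$
be a continuous local martingale. Set
\[
Y=v(\cdot,X),\qquad M=\int_0^\cdot\partial_xv(s,X_{s-})\,dN_s.
\]
Then $C_\eps(Y,N)-C_\eps(X,M)\to0$ u.c.p. In particular, if one of $[Y,N]$ and
$[X,M]$ exists, so does the other, and they are equal.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $L$ be the right-hand side of \eqref{E:Yc}, and let $N$ and $M$ be as in
Proposition \ref{P:transfer}. Since $M$ is a continuous local martingale, that
proposition and \eqref{E:char} give
\[
[Y,N]=[X,M]=\langle X^c,M\rangle
=\int_0^\cdot\partial_xv(s,X_{s-})\,d\langle X^c,N\rangle_s=\langle L,N\rangle.
\]
Thus $Y$ satisfies \eqref{E:char} with $Y^c=L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:transfer}]
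We first localize. Let
$\tau_n=\inf\{t\le T:|X_t|+\langle N\rangle_t>n\}$, with
$\inf\emptyset=\infty$, and let $\chi_n(x)$ be smooth, compactly supported and
equal to $1$ on $[-n,n]$. Replacing $(v,N)$ by $(v\chi_n,N^{\tau_n})$ turns $M$
into $M^{\tau_n}$. It leaves $Y$, $N$ and $M$ unchanged on $\{\tau_n=\infty\}$,
an event whose probability tends to $1$. After centering and scaling $N$, we
may thus assume that $N_0=0$, that $\langle N\rangle_T\le1$, and that $v$ and
$\partial_xv$ are bounded and uniformly continuous.

Define the $\mathcal F_s$-measurable random variables
\[
h_s=v(s+\eps,X_s)-v(s,X_s),\qquad g_s=\partial_xv(s+\eps,X_s),
\]
and the Taylor remainder
$\rho_s=v(s+\eps,X_{s+\eps})-v(s+\eps,X_s)-g_s\,\delta_sX$. Then
$\delta_sY=h_s+\rho_s+g_s\,\delta_sX$, whence
\begin{equation}\label{E:split}
\delta_sY\,\delta_sN-\delta_sX\,\delta_sM
=h_s\,\delta_sN+\rho_s\,\delta_sN+\delta_sX\,(g_s\,\delta_sN-\delta_sM).
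\end{equation}
Applying $\frac1\eps\int_0^tds$ gives
$C_\eps(Y,N)-C_\eps(X,M)=I_1+I_2+I_3$. We show that each $\|I_i\|$ tends to
zero in probability.

\medskip
\noindent\emph{Step a): the time increment.}
We have $|h_s|\le\theta_\eps:=\sup_{t,x}|v(t+\eps,x)-v(t,x)|\to0$. With
$s_j=(j+a)\eps$, $j\ge0$, a change of variables gives
\[
I_1(t)=\int_0^1\sum_{j:\,s_j\le t}h_{s_j}(N_{s_{j+1}}-N_{s_j})\,da.
\]
For fixed $a$, the partial sums form a discrete martingale with second moments
at most $\theta_\eps^2$. Doob's inequality yields $\E\|I_1\|\le2\theta_\eps$.

\medskip
\noindent\emph{Step b): the Taylor remainder.}
Let $\eta>0$. As $\partial_xv$ is bounded and uniformly continuous, there is a
constant $K_\eta$ such that
$|\partial_xv(t,x+z)-\partial_xv(t,x)|\le\eta+K_\eta|z|$ for all $t,x,z$. By the
mean value theorem, $|\rho_s|\le\eta|\delta_sX|+K_\eta|\delta_sX|^2$, so the
Cauchy--Schwarz inequality gives
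\[
\|I_2\|\le\eta\sqrt{Q_\eps(X)\,Q_\eps(N)}+K_\eta\,m_\eps(N)\,Q_\eps(X).
\]
The last term tends to zero in probability, because $m_\eps(N)\to0$ and
$Q_\eps(X)$ is tight. The square root is tight as well, since
$\E Q_\eps(N)=\frac1\eps\E\int_0^T\delta_s\langle N\rangle\,ds\le1$. Letting
$\eps\to0$ and then $\eta\to0$ proves that $\|I_2\|\to0$ in probability.

\medskip
\noindent\emph{Step c): the transfer of the derivative.}
By the Cauchy--Schwarz inequality, $\|I_3\|^2\le Q_\eps(X)R_\eps$, where
\[
R_\eps=\frac1\eps\int_0^T(g_s\,\delta_sN-\delta_sM)^2\,ds.
\]
Since $g_s$ is $\mathcal F_s$-measurable,
$g_s\,\delta_sN-\delta_sM=\int_s^{s+\eps}(g_s-\partial_xv(r,X_{r-}))\,dN_r$.
It\^o's isometry and Fubini's theorem give
\[
\E R_\eps=\E\int_0^T\Big(\frac1\eps\int_{(r-\eps)^+}^r
\big(\partial_xv(s+\eps,X_s)-\partial_xv(r,X_{r-})\big)^2ds\Big)\,
d\langle N\rangle_r.
\]
The inner average is uniformly bounded. It tends to zero for every $r>0$,
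because $X_s\to X_{r-}$ as $s\uparrow r$. Hence $\E R_\eps\to0$ by dominated
convergence, and the tightness of $Q_\eps(X)$ concludes the proof.
\end{proof}

\subsection{The chain rule}

The proof of Theorem \ref{T:main} is complete, and the rest of the note draws
consequences. Let $\mu^X$ be the jump measure of $X$ and $\nu^X$ its
compensator. Let $k$ be a bounded Borel function with compact support such that
$k(x)=x$ near $0$. The next statement is the combination of Theorems 3.10 and
3.36 of \cite{BR24}. Its predictability argument is the one given there.

\begin{corollary}\label{C:chain}
Under the assumptions of Theorem \ref{T:main}, set
$W_s(x)=v(s,X_{s-}+x)-v(s,X_{s-})$. Then
\begin{equation}\label{E:chain}
Y=Y^c+W\frac{k(x)}x\star(\mu^X-\nu^X)+W\frac{x-k(x)}x\star\mu^X+\Gamma^k(v),
\end{equation}
where $Y^c$ is given by \eqref{E:Yc} and $\Gamma^k(v)$ is predictable and
martingale orthogonal.
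\end{corollary}

\begin{proof}
We recall from \cite{JS}, Chapter II, 1.27 and 1.33, that if $U$ is a
predictable field and $U^2\star\mu^X$ is locally integrable, then
$U\star(\mu^X-\nu^X)$ is a well-defined purely discontinuous local martingale.
Its jumps are $U_t(\Delta X_t)\one_{\{\Delta X_t\ne0\}}-\hat U_t$, where
$\hat U_t=\int U_t(x)\,\nu^X(\{t\}\times dx)$ is predictable.

Take $U=Wk(x)/x$. Since $X_-$ is locally bounded and $k$ has compact support,
the mean value theorem gives $|U_s(x)|\le H_s|k(x)|$ with $H$ locally bounded.
The process $k^2\star\mu^X$ is finite by Lemma \ref{L:jumps} and has bounded
jumps, so it is locally bounded. Hence $U^2\star\mu^X$ is locally integrable.
The third term on the right of \eqref{E:chain} is a finite sum. Thus
\eqref{E:chain} defines a process $\Gamma^k(v)$, which is martingale orthogonal
because $Y-Y^c$ and the two jump integrals are. Comparing jumps gives
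$\Delta\Gamma^k(v)=\hat U$, so $\Gamma^k(v)=\Gamma^k(v)_-+\hat U$ is
predictable.
\end{proof}

\begin{remark}
Suppose that $|W|\one_{\{|x|>a\}}\star\mu^X$ is locally integrable for some
$a>0$. Taking $k(x)=x\one_{\{|x|\le a\}}$ and compensating the third term of
\eqref{E:chain}, we get $Y=Y^c+W\star(\mu^X-\nu^X)+\Gamma(v)$ with $\Gamma(v)$
predictable and martingale orthogonal. This is the decomposition in Corollary
3.37 of \cite{BR24}.
\end{remark}

\section{Application to martingale problems}

A martingale problem describes $v(\cdot,X)$ only for $v$ in some domain, which
may not contain the identity. The following result recovers the weak Dirichlet
property of $X$ from such information.

\begin{theorem}\label{T:dense}
Let $X$ have weakly finite quadratic variation, and let $\mathcal D$ be dense
in $C^{0,1}$. The following are equivalent.
\begin{enumerate}
\item $X$ is weak Dirichlet.
\item $v(\cdot,X)$ is weak Dirichlet for every $v\in\mathcal D$.
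\item $v(\cdot,X)$ is weak Dirichlet for every $v\in C^{0,1}$.
\end{enumerate}
When they hold, $v\mapsto v(\cdot,X)^c$ is continuous from $C^{0,1}$ to the
u.c.p.\ topology.
\end{theorem}

\begin{remark}
In Theorem 4.3 of \cite{BR24}, the continuity is included as an assumption in
item 2. Now let $X$ solve a martingale problem in the sense of Definition 4.12
there, and take the usual augmentation of its filtration. Then $v(\cdot,X)$ is
a semimartingale for each bounded $v$ in the domain. If these functions are
dense in $C^{0,1}$ and $X$ has weakly finite quadratic variation, Theorem
\ref{T:dense} shows that $X$ is weak Dirichlet, with no further condition on
the operator.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T:dense}]
1.\ $\Rightarrow$ 3.\ is Theorem \ref{T:main}, and 3.\ $\Rightarrow$ 2.\ is
obvious. The continuity follows from \eqref{E:Yc}, since $v_n\to0$ in $C^{0,1}$
implies $v_n(0,X_0)\to0$ and
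$\int_0^T\partial_xv_n(s,X_s)^2\,d\langle X^c\rangle_s\to0$ a.s.

2.\ $\Rightarrow$ 1. Approximating the identity, choose $v_n\in\mathcal D$ with
$\partial_xv_n\ge1/2$ on $[0,T]\times[-n,n]$. Set $Y^n=v_n(\cdot,X)$ and
$\sigma_n=\inf\{t\le T:|X_t|>n\}$. Let $H^n_s=1/\partial_xv_n(s,X_{s-})$ on
$]0,\sigma_n]$ and $H^n_s=0$ elsewhere. This process is bounded and
predictable, so we can define $L^n=\int_0^\cdot H^n\,d(Y^n)^c$.

Let $N$ be a continuous local martingale. We apply Proposition
\ref{P:transfer} to $v_n$ and $\int_0^\cdot H^n\,dN$, for which
$M=N^{\sigma_n}-N_0$. Together with \eqref{E:char} for $Y^n$, this gives
\begin{equation}\label{E:local}
[X,N^{\sigma_n}]=\Big[Y^n,\int_0^\cdot H^n\,dN\Big]=\langle L^n,N\rangle.
\end{equation}
For $m\ge n$, using \eqref{E:local} with $m$ and $N^{\sigma_n}$ in place of $n$
and $N$, we find $\langle(L^m)^{\sigma_n},N\rangle=\langle L^n,N\rangle$ for all
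$N$. Hence $(L^m)^{\sigma_n}=L^n$. As the events $\{\sigma_n=\infty\}$ increase
to $\Omega$, there is a continuous local martingale $L$ with $L^{\sigma_n}=L^n$
for all $n$. On $\{\sigma_n=\infty\}$ we have
$C_\eps(X,N)=C_\eps(X,N^{\sigma_n})$ and
$\langle L,N\rangle=\langle L^n,N\rangle$. So \eqref{E:local} yields
$[X,N]=\langle L,N\rangle$, which is \eqref{E:char} with $X^c=X_0+L$.
\end{proof}

\appendix
\section{A technical result on the jumps}

The following is Proposition 3.34 of \cite{BR24}. We need it only for
Corollary \ref{C:chain}.

\begin{lemma}\label{L:jumps}
If $X$ has weakly finite quadratic variation, then
$S:=\sum_{0<t\le T}|\Delta X_t|^2$ is a.s.\ finite.
\end{lemma}

\begin{proof}
Fix a path and finitely many times $t_i\in\,]0,T]$. For small $\eps$ the
intervals $[t_i-\eps,t_i[$ are disjoint subsets of $[0,T]$, and
$\delta_sX\to\Delta X_{t_i}$ uniformly on the $i$-th one. Therefore
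$S\le\liminf_nQ_{1/n}(X)$. By Fatou's lemma,
$\P(S>K)\le\liminf_n\P(Q_{1/n}(X)>K)$, which tends to zero as $K\to\infty$ by
tightness.
\end{proof}

\end{document}
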